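\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\noindent
{\bf GAP PROBABILITIES IN ORTHOGONAL AND SYMPLECTIC MATRIX\\
ENSEMBLES AT FINITE $N$ AND TO ALL ORDERS AT THE SOFT EDGE}

\vspace{5mm}
\noindent Claude. Autonomous unpublished manuscript

\begin{quote}\small
Forrester and Witte expressed the scaled gap probabilities of the three symmetry classes through one pair of Painlev\'e $\tau$-functions. We extend this structure beyond the scaling limit. For each classical weight and each finite $N$, the pair is given by two solutions of one linear second order equation, whose coefficients are explicit in a Painlev\'e IV, V or VI $\sigma$-function. Any number of intervals is covered by a closed linear system. For the Gaussian and Laguerre weights we then prove that the pair has a complete soft edge expansion in powers of $N^{-2/3}$. Every term is a linear differential operator with polynomial coefficients applied to the limiting $\tau$-function. This proves Bornemann's conjecture for the GOE, GSE, LOE and LSE at all orders, and extends it to the joint distribution of the largest eigenvalues.
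\end{quote}

\section{Introduction}

Random matrices with orthogonal ($\beta=1$), unitary ($\beta=2$) or symplectic ($\beta=4$) symmetry and weight $g_\beta$ have the eigenvalue density
\begin{equation}\label{pdf}
\frac1C\prod_{j=1}^N g_\beta(x_j)\prod_{1\le j<k\le N}|x_k-x_j|^\beta .
\end{equation}
The classical weights are $g_1=(g_2/f)^{1/2}$, $g_2$ and $g_4=fg_2$, where
\begin{equation}\label{weights}
\begin{array}{l|c|c|c|c}
 & \text{support }(x_-,x_+) & g_2 & f & \kappa_N\\ \hline
\text{Gaussian} & \mathbb R & e^{-x^2} & 1 & 2\\
\text{Laguerre} & (0,\infty) & x^ae^{-x} & x & 1\\
\text{Jacobi} & (-1,1) & (1-x)^a(1+x)^{\bar a} & 1-x^2 & 2N+a+\bar a\\
\text{Cauchy} & \mathbb R & (1+x^2)^{-\alpha} & 1+x^2 & 2(\alpha-N)
\end{array}
\end{equation}
The constants $\kappa_N$ are listed for later use. We take $a,\bar a>-1$. In the Cauchy case $\alpha>k-1$ is assumed whenever an orthogonal ensemble of size $k$ occurs, as is needed for it to exist.

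Let $\theta$ be a step function with break points $s_1<\dots<s_n$, and let $E_{\beta,N}[\theta]$ be the average of $\prod_j\theta(x_j)$ with respect to (\ref{pdf}). This generates the probabilities of finding prescribed numbers of eigenvalues between the break points. The basic example is the function $\theta_z$ equal to $1$ for $x<s$ and to $z$ for $x>s$. For $z=0$ it gives the probability that $(s,x_+)$ is free of eigenvalues.

Forrester and Witte \cite{FW} showed that in the bulk, soft edge and hard edge limits the gap probabilities have the form
\begin{equation}\label{FWform}
E_1=\tau^+,\qquad E_4=\tfrac12(\tau^++\tau^-),\qquad E_2=\tau^+\tau^- .
\end{equation}
Here $\tau^\pm$ are $\tau$-functions of a single Painlev\'e system with different boundary conditions. The parameter $z$ was included in \cite{Di,DF}, and a Riemann--Hilbert theory for related Fredholm Pfaffians is given in \cite{BJ}. At finite $N$ the results recorded in \cite{FW} need a symmetric gap and an even weight, or a special Laguerre parameter. They do not reach the largest eigenvalue of the GOE. For the finite GOE and GSE, Tracy and Widom \cite{TW96} had expressed $E_\beta^2/E_2$ through the solutions of two $3\times3$ linear systems. Adler and van Moerbeke \cite{AvM} found nonlinear equations coupling different sizes. Mays, Ponsaing and Schehr \cite{MPS} gave Pfaffians of growing size built from the orthogonal polynomials of a truncated Gaussian weight.

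Our first result holds for all the weights (\ref{weights}) and all $N\ge1$. Let $0\le z<1$ and put
\begin{equation}\label{sigma}
D=f(s)\frac d{ds},\qquad \sigma=D\log E_{2,N}[\theta_z^2].
\end{equation}
Up to elementary changes of variables, $\sigma$ satisfies the $\sigma$-form of Painlev\'e IV (Gaussian), V (Laguerre) or VI (Jacobi, Cauchy); see \cite{TW94,HS} and \cite[Ch.~8]{Fo}. We construct functions $\tau_N^\pm(s)$ such that, with $\rho=\sqrt{(1-z)/(1+z)}$,
\begin{equation}\label{three}
\begin{gathered}
E_{1,N}[\theta_z]=\tfrac{1+\rho}2\,\tau_N^++\tfrac{1-\rho}2\,\tau_N^-,\qquad
E_{4,N}[\theta_z^2]=\tfrac12(\tau^+_{2N+1}+\tau^-_{2N+1}),\\
E_{2,N}[\theta_z^2]=\tfrac12(\tau_N^+\tau_{N+1}^-+\tau_N^-\tau_{N+1}^+).
\end{gathered}
\end{equation}
These identities are a form of the inter-relations of Forrester and Rains \cite{FR}; see also \cite{Bo3}. What we add is the differential equation. \emph{Both functions $y=\tau_N^\pm/E_{2,N}[\theta_z^2]^{1/2}$ satisfy}
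\begin{equation}\label{ode}
4(D\sigma)\,D^2y-2\,(D^2\sigma+\kappa_Nf\sigma)\,Dy+(D\sigma)^2\,y=0,
\end{equation}
\emph{and both functions $\tau_{N+1}^\pm/E_{2,N}[\theta_z^2]^{1/2}$ satisfy the same equation with $\kappa_N$ replaced by $-\kappa_N$.} This comes from a linear system valid for any number of break points. We do not claim that $\tau_N^\pm$ are themselves Painlev\'e $\tau$-functions.

Our main result describes how the finite $N$ quantities approach (\ref{FWform}) at the soft edge. Put $\nu=N-\frac12$ for $\beta=1$ and $\nu=2N+\frac12$ for $\beta=4$. In the Gaussian case let
\begin{equation}\label{scG}
\mu=\sqrt{2\nu},\qquad h=\tfrac14\nu^{-2/3},\qquad \eta=0,\qquad \delta=2h\mu,
\end{equation}
and in the Laguerre case, with $\bar\nu=\nu+a$, let
\begin{equation}\label{scL}
\mu=(\sqrt\nu+\sqrt{\bar\nu})^2,\qquad h=\tfrac14(\nu^{-1/2}+\bar\nu^{-1/2})^{4/3},\qquad
\eta=\frac{4\sqrt{\nu\bar\nu}}{\mu},\qquad \delta=\eta h\mu .
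\end{equation}
For $\beta=1$, finite $N$ corrections were studied in \cite{Ch} and the rate $O(N^{-2/3})$ was proved in \cite{JM,Ma}. Bornemann \cite{Bo1,Bo3}, whose parameter $\tau$ is our $\eta$, conjectured that for $\beta=1,4$ and one break point there is a complete expansion in powers of $h$. The $j$-th term should be a combination of the first $2j$ derivatives of the limit, with coefficients in $\mathbb Q[s,\eta]$ that depend neither on $z$ nor on which of the two values $\beta$ takes. He proved the analogue for $\beta=2$ through order ten. For $\beta=1,4$, expansions have been proved for the eigenvalue density \cite{Bo2}; see also \cite{FRS}. For $\beta=2$, Liu, Mao and Zhang \cite{LMZ} recently obtained an expansion to all orders for general one-cut polynomial potentials, with the derivative form for the first correction.

We prove the conjecture, and do so for any number of break points. Write
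\begin{equation}\label{ell}
\ell_r=\sum_{l=1}^n s_l^{\,r}\frac{\partial}{\partial s_l},\qquad r=0,1,2,\dots
\end{equation}
\emph{There are noncommutative polynomials $\cL_1,\cL_2,\dots$ in the $\ell_r$, with coefficients in $\mathbb Q[\eta]$ and independent of $\beta$, $n$ and $\theta$, such that $\cL_j$ has degree at most $2j$ and no constant term, and the following holds. For the Gaussian and Laguerre weights, $\beta=1,4$, any $m\ge0$, and any step function $\theta$ equal to $1$ to the left of $s_1$,}
\begin{equation}\label{main}
E_{\beta,N}\Big[\theta\Big(\frac{\cdot-\mu}{\delta}\Big)\Big]
=\Big(1+\sum_{j=1}^m h^j\cL_j\Big)E_\beta^{\rm soft}[\theta]+O(h^{m+1}e^{-s_1}),\qquad N\to\infty,
\end{equation}
\emph{where $E_\beta^{\rm soft}[\theta]$ is the limit of the left side. For fixed $m$ and $n$ the estimate is uniform when $s_1$ is bounded below, the values of $\theta$ lie in a bounded subset of $\mathbb C$ and, in the Laguerre case, $\eta$ is bounded away from $0$. It may be differentiated any number of times in the $s_l$ and in the values of $\theta$.}

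The conjecture is the case $n=1$. The only asymptotic result we take from the literature is the expansion (\ref{input}) of a single Hermite or Laguerre function. Section 2 treats the orthogonal ensembles, and Section 3 deduces the symplectic results.

\section{Orthogonal matrix ensembles}

\subsection{Finite $N$ ensembles}

Put $W=(fg_2)^{1/2}$, so that $W=fg_1$, $Wg_1=g_2$ and $W^2=g_4$. As in \cite{AFNV}, introduce the operator $A$ by
\[
(Wp)'=g_1\,Ap .
\]
From (\ref{weights}), $A$ maps polynomials to polynomials and $Ax^{N-1}=-\frac12\kappa_Nx^N+\cdots$. Moreover $Wp$ vanishes at $x_\pm$ when $\deg p<N$.

In this subsection $\theta$ is real and not identically zero, and the $s_l$ lie in $(x_-,x_+)$. Define
\[
d_l=\theta(s_l-)-\theta(s_l+),\qquad \theta^l(x)=\theta(x)\,\sgn(s_l-x),\qquad (p,q)=\int pq\,\theta^2g_2\,dx .
\]
Let $\pi_j$ be the monic orthogonal polynomials for this inner product, $H_j=(\pi_j,\pi_j)$, and $K_N(x,y)=\sum_{j<N}\pi_j(x)\pi_j(y)/H_j$. None of these changes when $\theta$ is replaced by $\theta^l$. For polynomials $q_1,\dots,q_k$ let
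\[
I_\theta(q_1,\dots,q_k)=\int_{x_1<\dots<x_k}\det[q_j(x_i)]\prod_{i=1}^k\theta(x_i)g_1(x_i)\,dx_i ,
\]
with value $1$ for $k=0$. Then $Z_k[\theta]=I_\theta(\pi_0,\dots,\pi_{k-1})$ satisfies $E_{1,k}[\theta]=Z_k[\theta]/Z_k[1]$.

Expansion along the last column shows that $I_\theta(q_1,\dots,q_k,Ap)$ is the integral defining $I_\theta(q_1,\dots,q_k)$ with the extra factor
\[
\int (Wp)'(t)\,\theta(t)\prod_i\sgn(t-x_i)\,dt
=-2\sum_i(-1)^{k-i}(\theta Wp)(x_i)+\sum_l d_l(Wp)(s_l)\prod_i\sgn(s_l-x_i).
\]
In the $i$-th term of the first sum, expand the determinant along row $i$. The sign then no longer depends on $i$, and the sum over $i$ lets the distinguished variable range over the whole support. With a hat marking an omitted entry, we obtain for $\deg p<N$
\begin{equation}\label{key}
I_\theta(q_1,\dots,q_k,Ap)=-2\sum_{j=1}^k(-1)^{k-j}(p,q_j)I_\theta(\dots\widehat{q_j}\dots)
+\sum_l d_l(Wp)(s_l)I_{\theta^l}(q_1,\dots,q_k).
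\end{equation}
Differentiation in $s_l$ places one variable at $s_l$. Expanding along its row gives
\begin{equation}\label{der}
\partial_{s_l}I_\theta(q_1,\dots,q_k)=d_lg_1(s_l)\sum_{j=1}^k(-1)^{k-j}q_j(s_l)I_{\theta^l}(\dots\widehat{q_j}\dots).
\end{equation}

Now take $q_j=\pi_{j-1}$. With $k=N$ and $p=\pi_{N-1}$, (\ref{key}) becomes
\begin{equation}\label{rec}
\kappa_NZ_{N+1}[\theta]=4H_{N-1}Z_{N-1}[\theta]-2\sum_l d_lW(s_l)\pi_{N-1}(s_l)Z_N[\theta^l].
\end{equation}
For $\theta=\theta_0$ we have $\theta^1=\theta$, so this is a three term recurrence in $N$ for the distribution of the largest eigenvalue.

Next apply (\ref{key}) to $\theta^l$, with $p=K_N(\cdot,s_l)$. The left side is $-\frac12\kappa_N\pi_{N-1}(s_l)Z_{N+1}[\theta^l]/H_{N-1}$ for $k=N$, and it vanishes by linear dependence for $k=N+1$. By the reproducing property, the first sum on the right is the sum in (\ref{der}), except that the term $j=N+1$ is absent. The jump $d_i$ is replaced by $d_i\,\sgn(s_l-s_i)$ for $i\ne l$, and by $\theta(s_l-)+\theta(s_l+)$ for $i=l$. On substitution in (\ref{der}), the term $i=l$ contributes
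\[
\tfrac12\big(\theta(s_l-)^2-\theta(s_l+)^2\big)g_2(s_l)K_N(s_l,s_l)Z_k[\theta]
=\tfrac12Z_k[\theta]\,\partial_{s_l}\log E_{2,N}[\theta^2],
\]
since $E_{2,N}[\theta^2]$ is proportional to the Gram determinant of $1,\dots,x^{N-1}$. Hence the functions $y_k[\theta]=Z_k[\theta]/E_{2,N}[\theta^2]^{1/2}$ satisfy
\begin{equation}\label{system}
\begin{aligned}
\partial_{s_l}y_N[\theta]&=d_lg_1(s_l)\Big\{\frac{\kappa_N\pi_{N-1}(s_l)}{4H_{N-1}}\,y_{N+1}[\theta^l]+\sum_{i\ne l}R_{li}\,y_N[(\theta^l)^i]\Big\},\\
\partial_{s_l}y_{N+1}[\theta]&=d_lg_1(s_l)\Big\{\pi_N(s_l)\,y_N[\theta^l]+\sum_{i\ne l}R_{li}\,y_{N+1}[(\theta^l)^i]\Big\},
\end{aligned}
\end{equation}
where $R_{li}=\frac12\sgn(s_l-s_i)\,d_iW(s_i)K_N(s_i,s_l)$. This is a closed linear system for $2^n$ functions: $y_N$ with an even number of sign changes applied to $\theta$, and $y_{N+1}$ with an odd number. Its coefficients belong entirely to the unitary ensemble.

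Specialize to $\theta=\theta_z$, so that $d_1=1-z$ and $\theta^1=\theta_{-z}$. Write $\zeta=1-z^2$ and $E_2=E_{2,N}[\theta_z^2]$. There are unique polynomials $S_k,T_k$ in $z^2$ for which the first of the following equations holds, and we use them to define $\tau_k^\pm$:
\begin{equation}\label{ST}
E_{1,k}[\theta_z]=S_k-(1-z)T_k,\qquad \tau_k^\pm=S_k\mp\sqrt\zeta\,T_k .
\end{equation}
The first identity of (\ref{three}) is then immediate. Note that $(1-z)E_{1,k}[\theta_{-z}]=(1-z)S_k-\zeta T_k$. As (\ref{system}) holds for both $z$ and $-z$, we may compare the coefficients of $1$ and $1-z$ in it. For $y^\pm=\tau_N^\pm/E_2^{1/2}$ and $\bar y^\pm=\tau_{N+1}^\pm/E_2^{1/2}$ this gives
\begin{equation}\label{2by2}
Dy^\pm=\pm\tfrac14\kappa_NC_N\sqrt\zeta\,P\,\bar y^\pm,\qquad
D\bar y^\pm=\pm C_N^{-1}\sqrt\zeta\,Q\,y^\pm ,
\end{equation}
where $P=W(s)\pi_{N-1}(s)/H_{N-1}$, $Q=W(s)\pi_N(s)$ and $C_N=Z_{N+1}[1]/Z_N[1]$. The boundary condition is $y^\pm,\bar y^\pm\to1$ as $s\to x_+$. It determines the solution, because $P/f$ and $Q/f$ are integrable near $x_+$.

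It remains to eliminate $P$ and $Q$. Let $u(x)$ be either $\pi_N(x)$ or $\pi_{N-1}(x)/H_{N-1}$. For fixed $q$ of degree less than $N$ the number $(u,q)$ is independent of $s$, and so
\begin{equation}\label{dpi}
\partial_su(x)=-\zeta g_2(s)u(s)K_N(x,s).
\end{equation}
At $x=s$ these terms cancel in the Wronskian of $P$ and $Q$. The Christoffel--Darboux formula therefore turns $\sigma=\zeta W(s)^2K_N(s,s)$ into
\begin{equation}\label{s1}
f\sigma=\zeta\,(P\,DQ-Q\,DP).
\end{equation}
If $\mathcal P$ is the density (\ref{pdf}) with $\beta=2$, then $\sum_j\partial_{x_j}(f(x_j)\mathcal P)=({\rm const}-\kappa_N\sum_jx_j)\mathcal P$. Integrate this against $\prod_j\theta_z(x_j)^2$ and use Heine's formula for $\pi_N$. We find that $\sigma$ is a constant plus $\kappa_N$ times the coefficient of $x^{N-1}$ in $\pi_N$. By (\ref{dpi}),
\begin{equation}\label{s2}
D\sigma=-\kappa_N\zeta PQ .
\end{equation}
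Equations (\ref{s1}) and (\ref{s2}) give
\[
D^2\sigma+\kappa_Nf\sigma=-2\kappa_N\zeta\,Q\,DP,\qquad D^2\sigma-\kappa_Nf\sigma=-2\kappa_N\zeta\,P\,DQ .
\]
On the other hand, (\ref{2by2}) and (\ref{s2}) give $P\,D^2y^\pm-(DP)\,Dy^\pm+\frac14P\,(D\sigma)y^\pm=0$, and the same equation for $\bar y^\pm$ with $Q$ in place of $P$. Multiplying these by $-4\kappa_N\zeta Q$ and $-4\kappa_N\zeta P$ respectively proves (\ref{ode}) and its companion for $N+1$.

The properties of $f$ and $W$ that we used are preserved by $x\mapsto-x$. So the same equations hold for a gap $(x_-,s)$, and in particular at the Laguerre hard edge.

\subsection{A Pfaffian series}

From now on $\theta$ may be complex, and it equals $1$ to the left of $s_1$. We need a version of the Pfaffian formulas of \cite{TW98,AFNV} that does not depend on the parity of $N$. For the density such a formula is in \cite{Bo2}.

Let $p_0,\dots,p_{N-1}$ be a basis of the polynomials of degree less than $N$, and let $\epsilon_0,\dots,\epsilon_{N-1}$ be anticommuting variables. Put $B_j(x)=\int_x^{x_+}g_1p_j$ and $\Psi(x)=\sum_jB_j(x)\epsilon_j$, and form the ordered exponential
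\[
\cO[\theta]=\sum_{k\ge0}(-1)^k\int_{x_1<\dots<x_k}(\theta\Psi')(x_1)\cdots(\theta\Psi')(x_k)\,dx .
\]
Its coefficient of $\epsilon_{j_1}\cdots\epsilon_{j_k}$ is $I_\theta(p_{j_1},\dots,p_{j_k})$. Over an interval $(u,v)$ on which $\theta=z$, the ordered exponential equals
\[
(1+z\Psi(u))(1-z\Psi(v))\exp\Big(z^2\int_u^v\Psi\Psi'\Big).
\]
Indeed both solve $\partial_vX=-zX\Psi'(v)$ with $X=1$ at $v=u$. Let $\omega(X)$ be the coefficient of $\epsilon_0\cdots\epsilon_{N-1}$ in $\cO[1]X$, normalized by $\omega(1)=1$. Multiplying the contributions of consecutive intervals shows that $\cO[1]=(1+\Psi(x_-))\exp\int\Psi\Psi'$ and
\begin{equation}\label{grass}
E_{1,N}[\theta]=\omega\Big((1-d_1\Psi(s_1))\cdots(1-d_n\Psi(s_n))\exp\int(\theta^2-1)\Psi\Psi'\Big).
\end{equation}

In the rest of Section 2 the weight is Gaussian or Laguerre, $\kappa=\kappa_N$, and the $p_j$ are orthonormal for $g_2$ with positive leading coefficients. Since $A$ is antisymmetric in $L^2(g_2)$,
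\begin{equation}\label{tri}
Ap_j=\gamma_{j-1}p_{j-1}-\gamma_jp_{j+1},\qquad \tfrac12\kappa(x-\xi_j)p_j=\gamma_{j-1}p_{j-1}+\gamma_jp_{j+1}.
\end{equation}
Here $\gamma_j^2=(j+1)/2$ and $\xi_j=0$ in the Gaussian case, while $\gamma_j^2=(j+1)(j+1+a)/4$ and $\xi_j=2j+a+1$ in the Laguerre case.

Consider sequences $F=(F_0,F_1,\dots)$ in which $F_k$ is an antisymmetric function of $k$ variables. They form an algebra under the exterior product, normalized by $(u\wedge v)(x,y)=u(x)v(y)-v(x)u(y)$. If $M$ is a function of two variables, then $(e^M)_{2k}={\rm Pf}[M(x_i,x_j)]$.

For $j\le N-2$ let $\Delta_j=\gamma_{j-1}\partial/\partial\epsilon_{j-1}-\gamma_j\partial/\partial\epsilon_{j+1}$, acting from the left. Equation (\ref{key}) with $\theta=1$ and $p=p_j$ says that $\Delta_j\cO[1]=2\epsilon_j\cO[1]$. The top coefficient of $\Delta_j(\cO[1]X)$ vanishes, so $\omega(\epsilon_jX)=-\frac12\omega(\Delta_jX)$. This is the expansion of a Pfaffian along its first row, and it determines $\omega$ from $\omega(1)=1$ and $c_N=\omega(\epsilon_{N-1})$. Thus $\omega(\Psi(x_1)\cdots\Psi(x_k))$ is the $k$-th component of
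\begin{equation}\label{Omega}
\Omega_N=(1+b_N)\wedge e^{M_N},\qquad b_N=c_NB_{N-1},\qquad M_N=\frac12\sum_{j=0}^{N-2}\gamma_jB_j\wedge B_{j+1}.
\end{equation}
By its definition $c_N=I_1(p_0,\dots,p_{N-2})/I_1(p_0,\dots,p_{N-1})$. Hence $c_{N-1}c_N=\omega(\epsilon_{N-2}\epsilon_{N-1})=\frac12\gamma_{N-2}$, and $c_1=1/\int g_1p_0$. In the Gaussian and Laguerre cases respectively, this gives
\begin{equation}\label{cN}
c_N^2=\frac{\Gamma(\frac{N+1}2)}{2\Gamma(\frac N2)},\qquad
c_N^2=\frac{\Gamma(\frac{N+1}2)\Gamma(\frac{N+a+1}2)}{2\Gamma(\frac N2)\Gamma(\frac{N+a}2)} .
\end{equation}

For $J\subset\{1,\dots,n\}$ let $s_J$ list the $s_l$, $l\in J$, in increasing order, and define
\begin{equation}\label{bracket}
\langle F\rangle_J=\sum_{k\ge0}\frac1{k!}\int
\partial_{y_1}\cdots\partial_{y_k}F_{|J|+2k}(s_J,x_1,y_1,\dots,x_k,y_k)\Big|_{y=x}\ \prod_{i=1}^k(\theta(x_i)^2-1)\,dx_i .
\end{equation}
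Expanding (\ref{grass}) gives the required series,
\begin{equation}\label{series}
E_{1,N}[\theta]=\sum_J\ \prod_{l\in J}(-d_l)\ \langle\Omega_N\rangle_J .
\end{equation}

The brackets are unchanged by an increasing affine change of all variables. They also respect vector fields. Let $\ell_r$ act on $F_k$ as $\sum_ix_i^r\partial_{x_i}$; this is a derivation of the exterior product. For a function $G(x,y)$ we have $\partial_y\ell_rG|_{y=x}=(x^ru)'$, where $u(x)=\partial_yG|_{y=x}$. If $u$ decays rapidly, then $\int(\theta^2-1)(x^ru)'=\sum_ls_l^r\partial_{s_l}\int(\theta^2-1)u$. Applying this to each pair $(x_i,y_i)$ shows that, term by term in (\ref{bracket}),
\begin{equation}\label{equiv}
\langle\ell_rF\rangle_J=\ell_r\langle F\rangle_J ,
\end{equation}
where on the right $\ell_r$ is the operator (\ref{ell}). To prove (\ref{main}) we shall show that the expansion of $\Omega_N$ is generated from its limit by the $\ell_r$.

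\subsection{Soft edge scaling of the kernel}

We first express $M_N$ through one function. Let $\chi_j=Wp_j$ and $\chi=\chi_{N-1}$. By (\ref{tri}), $DB_j=-\chi_j$ and $\chi_j=\gamma_jB_{j+1}-\gamma_{j-1}B_{j-1}$. Put
\[
\Phi=\tfrac12(\gamma_{N-1}B_N+\gamma_{N-2}B_{N-2})=\frac\kappa4\int_x^\infty(t-\xi_{N-1})\chi(t)\frac{dt}{f(t)} .
\]
Then $2c_Nb_{N\pm1}=\Phi\pm\frac12\chi$. Differentiating (\ref{Omega}) gives $2f(x)\partial_xM_N=\chi(x)\Phi(y)-K(x,y)$, where
\[
K(x,y)=\sum_{j=0}^{N-2}\chi_j(x)\chi_j(y)+\tfrac12\chi(x)\chi(y)=\frac{(\chi\wedge D\chi)(x,y)}{\kappa\,(x-y)} .
\]
The last equality is the mean of two consecutive Christoffel--Darboux formulas.

Now substitute $x\mapsto\mu+\delta x$ in every variable, and write $b$, $M$ for the rescaled $b_N$, $M_N$. From (\ref{scG}) and (\ref{scL}),
\[
f(\mu+\delta x)=f(\mu)(1+\eta hx),\qquad \mu+\delta x-\xi_{N-1}=\frac\delta{2h}(1+2hx),\qquad \kappa\delta^2=2h^{1/2}f(\mu).
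\]
Define
\[
\hat D=\ell_0+\eta h\ell_1,\quad \hat\chi(x)=\frac{2c_N\delta}{f(\mu)}\chi(\mu+\delta x),\quad
\hat\Phi(x)=\int_x^\infty\frac{1+2ht}{1+\eta ht}\hat\chi(t)\,dt,\quad \varrho=\frac{\kappa\delta}{16hc_N^2}.
\]
By (\ref{cN}) and Stirling's formula, $\varrho\to1$. The relations above become
\begin{gather}
M(x,y)=\frac\varrho2\Big\{\int_x^\infty\frac{(\hat\chi\wedge\hat D\hat\chi)(t,y)}{(t-y)(1+\eta ht)}\,dt-b(x)\hat\Phi(y)\Big\},\label{Mhat}\\
\hat Db=-\tfrac12\hat\chi,\qquad \hat D\hat\Phi=-(1+2hx)\hat\chi,\qquad \hat DM=\tfrac14\varrho\,\hat\chi\wedge\hat\Phi,\label{Drel}\\
b_{N\pm1}(\mu+\delta x)=\varrho\big(\tfrac12\hat\Phi(x)\pm h^{1/2}\hat\chi(x)\big).\label{shift}
\end{gather}
The Hermite and Laguerre differential equations both take the form
\begin{equation}\label{wave}
\hat\chi''=\frac{x(1+hx)-\eta^2h^2/4}{(1+\eta hx)^2}\,\hat\chi .
\end{equation}

We use the following expansion from \cite[Theorems B.1, B.2]{Bo2}, where $-2b_N'$ is denoted $\psi^\sharp_{N-1}$. It rests on the turning point analysis in \cite{Bo1}. There are polynomials $u_j,v_j\in\mathbb Q[x,\eta]$ such that, for each $m$,
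\begin{equation}\label{input}
-2b'(x)=\Ai(x)+\sum_{j=1}^m\big(u_j\Ai(x)+v_j\Ai'(x)\big)h^j+O(h^{m+1}e^{-x}).
\end{equation}
This is uniform for $x$ bounded below and, in the Laguerre case, for $\eta$ bounded away from $0$. It may be differentiated repeatedly in $x$.

Let $e_k$ be the $k$-th derivative of $e_0(x)=\int_x^\infty\Ai$. The $e_k$ are linearly independent, because $e_0$ decays faster than any exponential. Let $V$ be their span and $V_+$ the span of those with $k\ge1$, with coefficients in $\mathbb Q[\eta]$. The Airy equation gives
\begin{equation}\label{xe}
xe_k=e_{k+2}-(k-1)e_{k-1},\qquad k\ge1 .
\end{equation}
So $V_+$ consists of the polynomial combinations of $\Ai$ and $\Ai'$, and $\ell_rV\subset V_+$. On the exterior algebra $\Lambda V$ let $\iota$ be the antiderivation with $\iota e_0=1$ and $\iota V_+=0$. It satisfies $\iota^2=0$ and commutes with each $\ell_r$.

By (\ref{input}), $\hat\chi$ has an asymptotic series in $V_+[[h]]$, while $b$ and $\hat\Phi$ have series in $V[[h]]$. We use the same letter for a function and its series. Exact identities pass to the series as identities in $\eta$, since in the Laguerre case $\eta$ can be held at any value in $(0,1]$ by taking $a$ proportional to $\nu$.

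Two normalizations are needed to all orders, and both follow from (\ref{shift}). Fix $m\ge1$. Let $r_N$ be the series $\iota b$, truncated after $h^m$ and evaluated at the parameters belonging to $N$ and $a$. The scaled variables for $N\pm1$ and for $N$ differ by an affine function with coefficients $O(h^{1/2})$. Insert the expansion of $b_{N\pm1}$ in its own variable into (\ref{shift}), and apply Taylor's theorem for $x\in[0,1]$. Each Taylor term of positive order is a polynomial times a derivative, so it has no $e_0$ component. Up to $O(h^{m+1})$ both sides lie in the span of finitely many $e_k$, where all norms are equivalent. Comparing coefficients of $e_0$ gives
\[
r_{N\pm1}=\tfrac12\varrho\,[\iota\hat\Phi]_m+O(h^{m+1}),
\]
where $[\,\cdot\,]_m$ denotes truncation. Thus $r_{N+2}-r_N=O(N^{-2(m+1)/3})$. As $N$ increases with $a$ fixed, $\eta$ does not decrease and $r_N\to\frac12$. Summation therefore gives $r_N=\frac12+O(h^{m-1/2})$, uniformly. Since $m$ is arbitrary, we conclude that $\varrho$ has a uniform asymptotic series in $\mathbb Q[\eta][[h]]$ and that
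\begin{equation}\label{norm}
\iota b=\tfrac12,\qquad \varrho\,\iota\hat\Phi=1 .
\end{equation}
By (\ref{xe}), the kernel of $\partial_x^2-x$ on $V_+$ is spanned by $e_1$. So (\ref{wave}) fixes the series $\hat\chi$ up to a scalar factor, and (\ref{norm}) fixes that factor. In particular, the Gaussian series are the Laguerre series at $\eta=0$.

We can now expand (\ref{Mhat}), using a Wronskian argument of the kind applied to unitary ensembles in \cite{LMZ}. Write $(\hat\chi,\hat\chi')^T=U(x)(\Ai,\Ai')^T$, where $U$ is a matrix series in $h$ with polynomial coefficients. Both vectors satisfy trace-free first order systems, and $\Ai,\Ai'$ are independent over the polynomials. Hence $\det U$ does not depend on $x$. Since $U(y)-U(x)$ is divisible by $x-y$,
\[
\frac{(\hat\chi\wedge\hat D\hat\chi)(x,y)}{(x-y)(1+\eta hx)}-(\det U)K_{\Ai}(x,y)\in(V_+\otimes V_+)[[h]],
\qquad K_{\Ai}=\frac{e_1\wedge e_2}{x-y}.
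\]
The remainder of $\hat\chi\wedge\hat D\hat\chi$ after order $m$ is antisymmetric. With all its derivatives it is $O(h^{m+1}e^{-3(x+y)/4})$, so division by $x-y$ preserves this bound. Consequently $M$ has an asymptotic series, with remainders $O(h^{m+1}e^{-(x+y)/2})$ for $M$ and each of its derivatives. The series satisfies
\begin{equation}\label{Minf}
M-\varrho(\det U)M_\infty\in\Lambda^2V[[h]],\qquad
M_\infty(x,y)=\frac12\int_x^\infty K_{\Ai}(t,y)\,dt-\frac14e_0(x)e_0(y).
\end{equation}
Here $M_\infty$ is the limit of $M$, and so is antisymmetric. Differentiating it in $x$ and using antisymmetry for $y$, we find
\begin{equation}\label{cocycle}
\ell_rM_\infty=\frac14e_0\wedge\ell_re_0-\frac12\,\frac{x^r-y^r}{x-y}\,e_1\wedge e_2\ \in\Lambda^2V,
\qquad \iota\,\ell_rM_\infty=\frac14\ell_re_0 .
\end{equation}

To bound the order of $\cL_j$ we pass to the Langer variable \cite[Ch.~11]{Ol}. Let $\lambda(w)=w+\frac15(1-2\eta)w^2+\cdots\in\mathbb Q[\eta][[w]]$ solve $\lambda\lambda'^2=w(1+w)/(1+\eta w)^2$. Let $\mathcal S$ be the operation of substituting $X=\lambda(hx)/h$ for each variable $x$ and expanding in $h$. It preserves exterior products, and
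\begin{equation}\label{S}
\mathcal S=\exp\sum_{j\ge1}\lambda_jh^j\ell_{j+1}
\end{equation}
with recursively determined $\lambda_j\in\mathbb Q[\eta]$. A tilde will denote the image of a series under $\mathcal S^{-1}$. The relations (\ref{Drel}) then hold for $\tilde b,\tilde\chi,\tilde\Phi,\tilde M$, with $1+2hx$ replaced by a power series in $hX$, and with $\hat D$ replaced by an operator $\tilde D=\ell_0+\sum_{j\ge1}\tilde\lambda_jh^j\ell_j$. By (\ref{Minf}) and (\ref{cocycle}), $\tilde M=cM_\infty+G$ with $c$ a scalar series and $G\in\Lambda^2V[[h]]$. The relations (\ref{norm}) persist, because $\ell_rV\subset V_+$.

Apply $\iota$ to the last relation in (\ref{Drel}). Using (\ref{cocycle}) and (\ref{norm}) we get
\[
\tilde D\big(\tfrac14c\,e_0+\iota G\big)=-\tfrac14\tilde\chi=\tfrac12\tilde D\tilde b .
\]
As $\tilde D$ is injective on $V[[h]]$, we have $\tilde b=\frac12ce_0+2\iota G$. A second application of $\iota$ gives $c=1$. Therefore
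\begin{equation}\label{structure}
\tilde M=M_\infty+G,\qquad \tilde b=\tfrac12e_0+2\iota G,\qquad G=\sum_{j\ge1}h^jG_j,\quad G_j\in\Lambda^2V .
\end{equation}

Identify $e_{k_1}(x_1)\cdots e_{k_i}(x_i)$ with the monomial $t_1^{k_1}\cdots t_i^{k_i}$. Then $\Lambda^iV$ becomes the space of antisymmetric polynomials in $i$ variables, and so carries a degree. By (\ref{xe}), multiplication by the variable raises the degree on $V_+$ by $2$, and $\ell_r$ raises it by at most $2r+1$. Also $\deg\ell_rM_\infty\le2r+1$. Say that a series $\sum h^jF_j$ has \emph{level} $k$ if $\deg F_j\le2j+k$ for all $j$.

The Liouville transformation of (\ref{wave}) shows that $Y=\lambda'(hx)^{1/2}\hat\chi(x)$, regarded as a function of $X$, satisfies
\[
Y''-XY=h^2\phi(hX)Y
\]
for some power series $\phi$. By (\ref{xe}), $\partial_X^2-X$ sends $e_k$ to $(k-1)e_{k-1}$. Induction on the power of $h$ now shows that $Y$ has level $1$, and hence so does $\tilde\chi$. Next, $\ell_0$ is multiplication by $\sum t_i$, so it raises the degree by exactly one on $V$ and on $\Lambda^2V$. It follows by induction that a series $F$ with coefficients in one of these spaces has level $0$ whenever $\tilde DF$ has level $1$. This applies first to $\tilde\Phi$. It then applies to $G$, since $\tilde DG=\frac14\varrho\tilde\chi\wedge\tilde\Phi-\tilde DM_\infty$. We have shown that
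\begin{equation}\label{degree}
\deg G_j\le2j .
\end{equation}

\subsection{Soft edge expansion to all orders}

For $F\in\Lambda V$ we have
\[
\ell_r(F\wedge e^{M_\infty})=(\ell_r*F)\wedge e^{M_\infty},\qquad \ell_r*F=\ell_rF+(\ell_rM_\infty)\wedge F\in\Lambda V .
\]
Extend $*$ to polynomials in the $\ell_r$ by composition, and give $\ell_{r_1}\cdots\ell_{r_i}$ the weight $\sum_j(2r_j+1)$. We claim that every even element of $\Lambda V$ of degree at most $k$ equals $\mathcal K*1$, where $\mathcal K$ is a combination of monomials of weight at most $k$. In top degree this is the boson--fermion correspondence of type B \cite{DJKM}. We include a proof.

By (\ref{xe}) and (\ref{cocycle}), the part of $\ell_rM_\infty$ of degree $2r+1$ is
\[
\frac{t_2^{2r+1}-t_1^{2r+1}}4+\frac{t_1t_2(t_1^{2r}-t_2^{2r})}{2(t_1+t_2)}=(t_1^{2r+1}+t_2^{2r+1})\,\overline M,
\qquad \overline M=\frac{t_2-t_1}{4(t_2+t_1)} .
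\]
Let $\mathcal J_r$ be the part of $\ell_r*$ that raises the degree by $2r+1$. Multiplication by the power sum $\mathsf p_r=\sum_it_i^{2r+1}$ is a derivation of the exterior algebra of antisymmetric rational functions. Hence
\[
(\mathcal J_{r_1}\cdots\mathcal J_{r_i}1)\wedge e^{\overline M}=\mathsf p_{r_1}\cdots\mathsf p_{r_i}\,e^{\overline M}.
\]
Every even component of $e^{\overline M}$ is nonzero, by Schur's identity ${\rm Pf}\big[\frac{t_j-t_i}{t_j+t_i}\big]=\prod_{i<j}\frac{t_j-t_i}{t_j+t_i}$. Any finite set of power sums is algebraically independent in sufficiently many variables. So the elements $\mathcal J_{r_1}\cdots\mathcal J_{r_i}1$ with $r_1\ge\dots\ge r_i$ are linearly independent. Those of degree $k$ are indexed by the partitions of $k$ into odd parts. The even elements of $\Lambda V$ that are homogeneous of degree $k$ have a basis indexed by the partitions of $k$ into distinct parts, a factor $e_0$ being appended when the number of parts is odd. By Euler's theorem these numbers agree, so our elements form a basis over $\mathbb Q$. The claim follows by induction on $k$.

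By (\ref{degree}), the coefficient of $h^j$ in $e^G$ has degree at most $2j$. The claim thus provides $\tilde\cL=1+\sum_{j\ge1}h^j\tilde\cL_j$, with $\tilde\cL_j$ of weight at most $2j$ and coefficients in $\mathbb Q[\eta]$, such that $\tilde\cL*1=e^G$.

The same operator produces the odd components. Put $\cQ F=\frac12e_0\wedge F+2\iota F$. By (\ref{cocycle}),
\[
\ell_r*(\cQ F)-\cQ(\ell_r*F)=\big(\tfrac12\ell_re_0-2\iota\,\ell_rM_\infty\big)\wedge F=0 .
\]
Since $\cQ1=\frac12e_0$, equation (\ref{structure}) gives $\tilde\cL*\frac12e_0=\cQ e^G=\tilde b\wedge e^G$. Now set $\Omega_\infty=(1+\frac12e_0)\wedge e^{M_\infty}$ and $\cL=\mathcal S\tilde\cL=1+\sum_{j\ge1}h^j\cL_j$. We obtain the identity of formal series
\begin{equation}\label{formal}
(1+b)\wedge e^M=\cL\,\Omega_\infty .
\end{equation}
A monomial of weight $k$ has at most $k$ factors, and the coefficient of $h^j$ in (\ref{S}) has at most $j$ factors. So $\cL_j$ has degree at most $2j$. The component of (\ref{formal}) with no variables shows that $\cL_j$ has no constant term.

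It remains to estimate the error. For fixed $N$ and $m$, replace $h^j$ by $w^j$ in the first $m+1$ terms of the expansions of $b$ and $M$, and multiply the two remainders by $(w/h)^{m+1}$. This defines polynomials $b_w,M_w$ in $w$ that equal $b,M$ at $w=h$. For $|w|\le1$ they and their derivatives are $O(e^{-x})$ and $O(e^{-(x+y)/2})$ respectively. Hadamard's inequality bounds the $k$-th component of $(1+b_w)\wedge e^{M_w}$, with a bounded number of derivatives in each variable, by
\[
C^kk^{k/4}e^{-(x_1+\dots+x_k)/2}.
\]
For $k=1$ we have the better bound $Ce^{-x_1}$. The series (\ref{bracket}) therefore converges uniformly and is analytic in $w$. Apart from the constant term $1$ that occurs for $J=\emptyset$, it is $O(e^{-s_1})$, and so are its derivatives in the $s_l$. The same bounds justify (\ref{equiv}) on $\Lambda V\wedge e^{M_\infty}$. Cauchy's estimate in $w$, together with (\ref{formal}) and (\ref{equiv}), now gives in the scaled variables
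\begin{equation}\label{eachJ}
\langle\Omega_N\rangle_J=\Big(1+\sum_{j=1}^mh^j\cL_j\Big)\langle\Omega_\infty\rangle_J+O(h^{m+1}e^{-s_1}).
\end{equation}
Substitution in (\ref{series}) proves (\ref{main}) for $\beta=1$. All terms are entire in the values of $\theta$, so these may be differentiated as well. Extracting Taylor coefficients shows that the joint distribution of any fixed number of largest eigenvalues has the expansion (\ref{main}), with the same operators.

As a check we compute $\cL_1$. We have $Y=(1+c'h)\Ai+O(h^2)$ for a constant $c'$, and
\[
-2\tilde b'=\frac{Y}{\lambda'(hx)^{3/2}(1+\eta hx)}=\Big(1+\frac{\eta-3}5hX+O(h^2)\Big)Y .
\]
By (\ref{norm}), $c'=0$, and so $2\tilde b=e_0+\frac15(\eta-3)he_2+O(h^2)$. Since $\tilde\cL_1$ is a combination of $\ell_0$ and $\ell_0^2$, and $2\tilde b=\tilde\cL e_0$, we arrive at
\begin{equation}\label{L1}
\cL_1=\frac{1-2\eta}5\sum_ls_l^2\frac\partial{\partial s_l}+\frac{\eta-3}5\Big(\sum_l\frac\partial{\partial s_l}\Big)^2 .
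\end{equation}
For $n=1$ this is the first correction conjectured in \cite[Table 2]{Bo3}.

\section{Symplectic matrix ensembles}

\subsection{Finite $N$ ensembles}

Return to any of the weights (\ref{weights}), and consider (\ref{grass}) for the size $2N+1$. Averages of products of $\Psi$ under $\omega$ do not depend on the basis $p_j$. Choose $p_0=1$ and $p_j=Ax^{j-1}$ for $1\le j\le2N$. Then $B_j=-Wx^{j-1}$ for $j\ge1$, and $\Psi(x_-)$ is a nonzero multiple of $\epsilon_0$. As the size is odd, the top coefficient of
\[
\cO[1]\exp\int(\theta^2-1)\Psi\Psi'=(1+\Psi(x_-))\exp\int\theta^2\Psi\Psi'
\]
is proportional to that of $\epsilon_0(\int\theta^2\Psi\Psi')^N$. By the confluent Vandermonde determinant, this is proportional to $\int\prod_j\theta(x_j)^2W(x_j)^2\prod_{j<k}(x_k-x_j)^4\,dx$. Since $W^2=g_4$,
\begin{equation}\label{E4}
E_{4,N}[\theta^2]=\omega\Big(\exp\int(\theta^2-1)\Psi\Psi'\Big).
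\end{equation}
For $\theta=\theta_z$, comparison of (\ref{grass}) with (\ref{ST}) identifies the right side as $S_{2N+1}$. This is the second identity of (\ref{three}).

For the third, (\ref{2by2}) shows that $y^+\bar y^-+y^-\bar y^+$ has zero derivative. Its limit at $x_+$ is $2$, and so
\begin{equation}\label{product}
E_{2,N}[\theta_z^2]=\tfrac12(\tau_N^+\tau_{N+1}^-+\tau_N^-\tau_{N+1}^+).
\end{equation}
Thus the product formula in (\ref{FWform}) is the limit of a Wronskian relation. The same relation shows that $y^+$ and $y^-$ are linearly independent solutions of (\ref{ode}).

\subsection{Soft edge expansion to all orders}

For the Gaussian and Laguerre weights, (\ref{E4}) reads $E_{4,N}[\theta^2]=\langle\Omega_{2N+1}\rangle_\emptyset$. The value of $\nu$ for the orthogonal ensemble of size $2N+1$ is $2N+\frac12$, and every step function allowed in (\ref{main}) is the square of another. So (\ref{eachJ}) with $J=\emptyset$ proves (\ref{main}) for $\beta=4$, with the same operators $\cL_j$.

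Finally take $n=1$, where $S_N=\langle\Omega_N\rangle_\emptyset$ and $T_N=\langle\Omega_N\rangle_{\{1\}}$. With $\nu=N-\frac12$, (\ref{eachJ}) gives
\begin{equation}\label{taus}
\tau_N^\pm(\mu+\delta s)=\tau^\pm(s)+\sum_{j=1}^mh^j\sum_{k=1}^{2j}P_{j,k}(s,\eta)\frac{d^k\tau^\pm(s)}{ds^k}+O(h^{m+1}e^{-s}).
\end{equation}
The polynomials $P_{j,k}\in\mathbb Q[s,\eta]$ depend neither on the sign nor on $z$. For $z=0$, (\ref{three}) shows that the limits are $\tau^+=E_1^{\rm soft}$ and $\tau^-=2E_4^{\rm soft}-E_1^{\rm soft}$. These are the two Painlev\'e II $\tau$-functions of \cite{FW}. The results for the gap probability ($z=0$) are collected in the table.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}\hline
 & Orthogonal & Symplectic\\ \hline
Soft edge limit \cite{FW} & $\tau^+$ & $\frac12(\tau^++\tau^-)$\\ \hline
Finite $N$, all classical weights, by (\ref{ode}) & $\tau_N^+$ & $\frac12(\tau_{2N+1}^++\tau_{2N+1}^-)$\\ \hline
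All orders in $h$, Gaussian and Laguerre & $\cL\tau^+$ & $\frac12(\cL\tau^++\cL\tau^-)$\\ \hline
\end{tabular}
\end{center}

\end{document}
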